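\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, linkcolor=purple, citecolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DL}{\mathcal{D}^{\mathcal{L}}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}

\title{\textbf{A short proof of the spectral gap bound\\ for the normalized distance Laplacian}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\partial_2$ be the \emph{spectral gap} of the normalized distance Laplacian of a connected graph $G$ with at least two vertices, and let $t_{\max}$ be the largest row sum of its distance matrix $\D$. Settling a conjecture of Byrne, Johnston, Schildkraut and Tait (2025), Kumar and Patra (2026) showed that
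\[ \partial_2\ge \frac23+\frac{4}{3\,t_{\max}}, \]
with equality exactly for the graphs $K_{m,m}$. We give a simpler proof. The columns of $\D+2I$ are $1$-Lipschitz, and both the bound and its equality case follow from one termwise estimate applied to each column.
\end{abstract}

\section{Introduction}

\subsection{Notation and terminology}

Throughout, $G$ is a finite simple connected graph on a set $V$ of $n\ge2$ vertices, and $\dist$ is its shortest-path metric. Its \emph{distance matrix} is $\D:=(\dist(u,v))_{u,v\in V}$. A vertex $u$ has \emph{transmission} $t(u):=\sum_v\dist(u,v)>0$. We write $T$ for the diagonal matrix of transmissions and $t_{\max}$ for the largest of them. The \emph{distance Laplacian} and the \emph{normalized distance Laplacian} are
\[ L:=T-\D \qquad\text{and}\qquad \DL:=T^{-1/2}LT^{-1/2}. \]
Each summation index runs independently over $V$. Expanding the squares shows that
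\begin{equation}\label{eq:form}
 \y^\top L\y=\frac12\sum_{u,v}\dist(u,v)(y_u-y_v)^2 \qquad (\y\in\mathbb{R}^V).
\end{equation}
This form vanishes on constant vectors and is positive on all others. The eigenvalues of $\DL$ can therefore be listed as $0=\partial_1<\partial_2\le\dots\le\partial_n$, and $\partial_2$ is the \emph{spectral gap}.

\subsection{Motivation and main results}

The spectral study of distance matrices of graphs grew out of the work of Graham--Pollak \cite{GP}; see Aouchiche--Hansen \cite{AH14} for a survey. The matrix $L$ was introduced by Aouchiche--Hansen \cite{AH13}, and its normalization by Reinhart \cite{R}.

The gap of the ordinary normalized Laplacian of a connected graph can be arbitrarily small. Byrne--Johnston--Schildkraut--Tait \cite{BJST} discovered that this cannot happen for $\DL$.

\begin{theorem}[Byrne--Johnston--Schildkraut--Tait \cite{BJST}]
Every connected graph of order at least $2$ satisfies $\partial_2\ge (9-4\sqrt2)/7$.
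\end{theorem}

They also predicted the optimal constant, and confirmed it for abelian Cayley graphs.

\begin{conjecture}[Byrne--Johnston--Schildkraut--Tait \cite{BJST}]\label{conj}
Every connected graph of order at least $2$ satisfies $\partial_2\ge 2/3$.
\end{conjecture}

Kumar--Patra \cite{KP} established Conjecture \ref{conj} in the following sharp form. The contribution of this note is a simpler proof of their full theorem.

\begin{theorem}[Kumar--Patra \cite{KP}]\label{thm:main}
Every connected graph $G$ of order $n\ge2$ satisfies
\[ \partial_2\ge\frac23+\frac{4}{3\,t_{\max}}, \]
and the graphs attaining this bound are precisely the graphs $K_{m,m}$ with $m\ge1$.
\end{theorem}

The only earlier proof we know of is the one in \cite{KP}. Its core is the inequality
\begin{equation}\label{eq:KP}
 \y^\top(T-3\D)\y\ge4\|\y\|_2^2 \qquad\text{whenever}\quad \sum_u y_u=0.
\end{equation}
To obtain it, Kumar--Patra split $\y$ into its positive and negative parts and decompose the left side into three forms. One of these is a Laplacian form. The other two are rewritten as weighted sums over triples of vertices, whose diagonal terms are then extracted to produce $4\|\y\|_2^2$.

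We work instead with one column of $\D+2I$ at a time. Its inner product with $\y$ is a sum over pairs of vertices that is dominated, term by term, by \eqref{eq:form}. The resulting entrywise bound (Claim \ref{claim:column}) implies \eqref{eq:KP} at once. This removes the decomposition into three forms, the sums over triples and the extraction of diagonal terms. The extremal graphs are read off from the same termwise comparison. The details are in Section \ref{sec:proof}, where the only result quoted is the Min-Max Theorem.

Several ingredients are borrowed. Applying the Min-Max Theorem to vectors with sum zero, and then adding up weighted triangle inequalities, is the strategy of Byrne et al.\ \cite{BJST}. Giving the weight $|y_uy_v|$ to pairs of opposite sign is an idea of Kumar--Patra \cite{KP}, and our equality analysis ends with the same tight triangles as theirs. The identity in \eqref{eq:key} below is a case of Korkine's classical covariance identity (cf.\ \cite{MPF}). What we add is the shift to $\D+2I$ and the entrywise bound.

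\subsection{Further discussion}

The shift has a geometric meaning. Add to $G$ a new vertex with the same neighbours as a given vertex $w$. Its distances to the old vertices form column $w$ of $\D+2I$, which explains why that column is $1$-Lipschitz.

For a finite metric space with least positive distance $\delta$, the proofs of Claims \ref{claim:column} and \ref{claim:bound} go through with $\D+2\delta I$ in place of $\D+2I$. They give
\[ \partial_2\ge\frac23+\frac{4\delta}{3\,t_{\max}}, \]
which is the extension stated in \cite{KP}. Kumar--Patra also conjecture that $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ is the unique connected graph of order $n$ with the smallest spectral gap. We do not address that question here.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $M:=\D+2I$. We use two elementary inequalities. First, for all $u,v,w\in V$,
\begin{equation}\label{eq:lip}
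 |M_{uw}-M_{vw}|\le\dist(u,v).
\end{equation}
This is trivial if $u=v$, and it is the triangle inequality if $w\notin\{u,v\}$. Otherwise it reads $|2-\dist(u,v)|\le\dist(u,v)$, which holds because $\dist(u,v)\ge1$. Second, for all $a,b\in\mathbb{R}$,
\begin{equation}\label{eq:scalar}
 \bigl|\,a|b|-|a|b\,\bigr|\le\tfrac12(a-b)^2, \qquad\text{with equality only if } |a|=|b|.
\end{equation}
Indeed, the left side is zero if $ab\ge0$, and for $ab<0$ this is the AM--GM inequality $4|ab|\le(|a|+|b|)^2$.

\begin{claim}\label{claim:column}
If $\sum_u y_u=0$ and $\sum_u|y_u|=1$, then $2\,|(M\y)_w|\le \y^\top L\y$ for every $w\in V$.
\end{claim}

\begin{proof}
We have
\begin{equation}\label{eq:key}
 2(M\y)_w=\sum_{u,v}(M_{uw}-M_{vw})\bigl(y_u|y_v|-|y_u|y_v\bigr)
 \le\frac12\sum_{u,v}\dist(u,v)(y_u-y_v)^2=\y^\top L\y.
\end{equation}
For the first equality, multiply out the brackets: by the hypotheses, two of the four sums vanish and the other two equal $(M\y)_w$. The inequality holds term by term, by \eqref{eq:lip} and \eqref{eq:scalar}. The same estimate for $-\y$ bounds $-2(M\y)_w$.
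\end{proof}

\begin{claim}\label{claim:bound}
The spectral gap satisfies $\displaystyle \partial_2\ge\frac23+\frac4{3\,t_{\max}}$.
\end{claim}

\begin{proof}
By the Min-Max Theorem, every $(n-1)$-dimensional subspace of $\mathbb{R}^V$ contains a nonzero $\x$ with $\x^\top\DL\x\le\partial_2\,\x^\top\x$. Taking the subspace $\{T^{1/2}\y:\sum_u y_u=0\}$ and rescaling, we get a vector $\y$ as in Claim \ref{claim:column} with $\y^\top L\y\le\partial_2\,\y^\top T\y$. By that claim,
\begin{equation}\label{eq:average}
 2\,\y^\top M\y=\sum_w 2y_w(M\y)_w\le\sum_w|y_w|\;\y^\top L\y=\y^\top L\y.
\end{equation}
Since $L+M=T+2I$, it follows that
\begin{equation}\label{eq:chain}
 3\partial_2\,\y^\top T\y\ \ge\ 3\,\y^\top L\y\ \ge\ 2\,\y^\top(T+2I)\y\ \ge\ \Bigl(2+\frac4{t_{\max}}\Bigr)\y^\top T\y.
\end{equation}
Now divide by $3\,\y^\top T\y>0$.
\end{proof}

\begin{claim}\label{claim:equality}
The bound in Claim \ref{claim:bound} is attained exactly when $G\cong K_{m,m}$ for some $m\ge1$.
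\end{claim}

\begin{proof}
(Sufficiency). For $K_{m,m}$ we have $T=(3m-2)I$, and the vector $\x$ equal to $1$ on one part and $-1$ on the other satisfies $L\x=2m\x$. Hence $\frac{2m}{3m-2}=\frac23+\frac4{3t_{\max}}$ is a positive eigenvalue of $\DL$. By Claim \ref{claim:bound}, it is the smallest one.

(Necessity). If the bound is attained, then \eqref{eq:chain}, and hence \eqref{eq:average}, is tight for the vector $\y$ chosen above. Take any $w$ with $y_w>0$. Then \eqref{eq:key} is tight, term by term. For $u\ne v$ this requires equality in \eqref{eq:scalar}, so $|y_u|=|y_v|$. Thus all entries of $\y$ are $\pm1/n$, and half of them are positive because their sum is zero.

For $y_u>0>y_v$, equality of the $(u,v)$-terms in \eqref{eq:key} now says that
\[ M_{uw}=\dist(u,v)+\dist(v,w). \]
With $u=w$ this gives $\dist(v,w)=1$, and with $u\neq w$ it gives $\dist(u,w)\ge2$. So the neighbours of $w$ are exactly the vertices of the opposite sign. Replacing $\y$ by $-\y$ gives the same conclusion when $y_w<0$. Therefore $G\cong K_{n/2,n/2}$.
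\end{proof}

Claims \ref{claim:bound} and \ref{claim:equality} are the two assertions of Theorem \ref{thm:main}.

\section*{AI statement}

This note, including its proof, was produced by an AI system.

\end{document}
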